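\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\db}{\bar\partial}
\newcommand{\tc}{\widetilde\chi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Mdim}{\overline{\operatorname{mdim}}_{\mathrm M}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The mean dimension of reflectionless operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
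The Dirac operators that are reflectionless outside a finite union $K$ of compact intervals form a Hilbert cube, whatever $K$ is. We show that the shift on this space has mean dimension $2|K|/\pi$, and that its $\eps$-entropy per unit length is asymptotic to $(2|K|/\pi)\log(1/\eps)$. This is the Nyquist--Landau rate of linear signal theory, valid here without any smallness assumption. For the closure of the KdV multisolitons with spectrum in $[-R^2,\infty)$ the value is $2R/\pi$. The formula fails for a Cantor set of positive measure. For discrete Schr\"odinger operators we prove a quantitative form of the theorems of Kotani and Remling: absolutely continuous spectrum on an arbitrary Borel set lowers the mean dimension by a definite amount.
\end{abstract}
\maketitle

\section{Introduction}
Consider the Dirac equation
\begin{equation}
\label{Dirac}
\psi'=A\psi,\qquad A(z;x)=-iz\sigma_3+Q(x),\qquad Q=\begin{pmatrix}0&q\\ \overline q&0\end{pmatrix},
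\end{equation}
with a complex potential $q\in L^1_{\rm loc}(\R)$; the $\sigma_j$ are the Pauli matrices. A constant unitary change of basis turns this into the equation $Jy'+Wy=-zy$, $\tr W=0$, of \cite{RemAut}, with $\|W\|=|q|$. For $z\in\C^+$, let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$. The \textit{Schur functions}
\[
s_+(z;x)=\psi_{+,1}/\psi_{+,2},\qquad s_-(z;x)=\psi_{-,2}/\psi_{-,1}
\]
are Cayley transforms of the half line $m$ functions. The potential is \textit{reflectionless} on a set if $s_+=\overline{s_-}$ almost everywhere there.

Fix a non-empty compact set $K\subseteq\R$, put $U=\R\setminus K$, and let $\D(U)$ be the space of potentials that are reflectionless on $U$. It is compact with respect to locally uniform convergence, and the shifts $q\mapsto q(\cdot+x)$ act on it as a flow.

Remling \cite{RemAut} describes $\D(U)$, for $K$ a finite union of intervals, through automorphic Herglotz functions. It is a compact convex set whose extreme points form the torus of finite gap operators, and it is homeomorphic to the Hilbert cube. So its topology retains no information about $K$. The importance of these spaces, however, comes from the shift. By Kotani's theory \cite{Kot,Sim}, an ergodic operator is reflectionless on its absolutely continuous spectrum. By Remling's theorem \cite{RemAnn,Rembook}, so are all limit points of the shifts of an arbitrary half line operator. The flow on $\D(U)$ therefore contains all long range behavior that is compatible with absolutely continuous spectrum on $U$. The wish to understand spaces of reflectionless operators as dynamical systems is expressed in \cite{PolRem}.

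On the finite gap torus the flow is quasi-periodic, and almost periodicity persists for many infinite gap tori \cite{SodYud}. In general it fails \cite{Avi,VolYud}; see \cite{DLS} for a recent account. What remains true is that the past determines the future. This leaves open how much freedom a potential with absolutely continuous spectrum has, and that is the question we study.

The appropriate measure of freedom is the number of real parameters per unit length. Let $X$ be a compact shift invariant set of potentials and put $d_n(q,\widetilde q)=\max_{0\le x\le n}|q(x)-\widetilde q(x)|$. Let $N(\eps,n)$ be the least number of sets of $d_n$-diameter at most $\eps$ that cover $X$. Let $w(\eps,n)$ be the least order (maximal multiplicity minus one) of a finite open cover by such sets. Define
\begin{gather*}
H_X(\eps)=\lim_{n\to\infty}\frac{\log N(\eps,n)}{n},\qquad \Mdim X=\limsup_{\eps\to0}\frac{H_X(\eps)}{\log(1/\eps)},\\
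\mdim X=\lim_{\eps\to0}\lim_{n\to\infty}\frac{w(\eps,n)}{n}.
\end{gather*}
The same definitions apply to sequences. Here $H_X$ is the $\eps$-entropy per unit length \cite{KolTik}, $\Mdim$ is the metric mean dimension, and $\mdim$ is Gromov's mean dimension \cite{Gro}, an invariant of topological conjugacy. Lindenstrauss and Weiss \cite[Theorem 4.2]{LinWei} proved that
\begin{equation}
\label{LW}
\mdim X\le\liminf_{\eps\to0}\frac{H_X(\eps)}{\log(1/\eps)}.
\end{equation}

\begin{Theorem}
\label{T1}
For every compact $K$,
\[
\frac2\pi|\Int K|\le\mdim\D(U)\le\Mdim\D(U)\le\frac2\pi|K|.
\]
In particular, if $|\partial K|=0$, then
\[
\mdim\D(U)=\frac2\pi|K|,\qquad H_{\D(U)}(\eps)=\Bigl(\frac2\pi|K|+o(1)\Bigr)\log\frac1\eps.
\]
\end{Theorem}

So finite gap sets with different total gap length give non-conjugate flows. The total gap length is also the quantity in the sharp bound $|q|\le|K|/2$ of \cite{Remexp}.

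To first order in $q$, being reflectionless on $U$ means being a superposition of waves $e^{-2ikx}$, $k\in K$. For such signals, $2|K|/\pi$ is the classical count of degrees of freedom \cite{KolTik,Lan}. Theorem \ref{T1} says that this count survives in the fully nonlinear regime. The upper bound comes from a more precise statement, in which $N_\mu$ is the density of states of a shift invariant probability measure $\mu$.

\begin{Theorem}
\label{T2}
If $X\subseteq\D(U)$ is closed and shift invariant, then
\[
\Mdim X\le2\max_\mu N_\mu(K)\le\frac2\pi|K|,
\]
where $\mu$ ranges over the invariant probability measures on $X$.
\end{Theorem}

Thus each state with energy in $K$ carries at most two parameters, and the states in $U$ carry none.

There is a version for Schr\"odinger operators. For compact $K_0\subseteq[0,\infty)$, let $\mathcal S(K_0)$ be the space of bounded real $V$ for which $-d^2/dx^2+V$ is non-negative and reflectionless on $(0,\infty)\setminus K_0$.

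\begin{Theorem}
\label{T3}
If $|\partial K_0|=0$, then
\[
\mdim\mathcal S(K_0)=\Mdim\mathcal S(K_0)=\frac1\pi\int_{K_0}\frac{dE}{\sqrt E}.
\]
\end{Theorem}

After subtracting $R^2$ from the potentials, $\mathcal S([0,R^2])$ is Marchenko's closure of the multisoliton potentials with spectrum in $[-R^2,\infty)$ \cite{HMR,Mar}. Its mean dimension is therefore $2R/\pi$.

The hypothesis on the boundary cannot be omitted. Here the nonlinear theory departs from Landau's, where only $|K|$ matters.

\begin{Theorem}
\label{T4}
There is a Cantor set $K$ with $|K|=1/2$ such that $q=0$ supports the only invariant probability measure on $\D(U)$. In particular, $H_{\D(U)}\equiv0$ and $\mdim\D(U)=0$.
\end{Theorem}

We do not determine the mean dimension for all $K$ with $|\partial K|>0$.

So far the reflectionless set has been open. The absolutely continuous spectrum of an ergodic operator is typically a Cantor set, and our last theorem applies to arbitrary Borel sets. It concerns the operators $u_{n+1}+u_{n-1}+V_nu_n$ on $\ell^2(\mathbb Z)$. Fix $B>2$, and let $\mathcal R(\Sigma)$ be the set of potentials with $|V_n|\le B-2$ that are reflectionless on the Borel set $\Sigma$. It is compact and shift invariant \cite{RemAnn}. The set of all potentials with this bound has mean dimension $1$. Let $\omega$ be the equilibrium measure $\pi^{-1}(B^2-E^2)^{-1/2}\,dE$ of $[-B,B]$.

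\begin{Theorem}
\label{T5}
For every Borel set $\Sigma$,
\[
\Mdim\mathcal R(\Sigma)\le1-\tfrac12\,\omega(\Sigma)-\tfrac12\,\omega(\Int\Sigma).
\]
\end{Theorem}

We do not claim that the constants in Theorem \ref{T5} are optimal. In terms of the absolutely continuous spectrum, the results read as follows. We write $\Sigma_{\rm ac}$ for its essential support. The \textit{limit set} of a bounded half line potential is the set of weak $*$ limit points of its shifts.

\begin{Corollary}
\label{C1}
(a) If $q\in L^\infty(0,\infty)$ and $\Sigma_{\rm ac}\supseteq U$, then the limit set $X$ of $q$ satisfies $\mdim X\le\Mdim X\le2|K|/\pi$. If $|\partial K|=0$, then the supremum of $\mdim X$ over all such $q$ equals $2|K|/\pi$.

(b) For a discrete Schr\"odinger operator with $|V_n|\le B-2$, let $X$ be the limit set of a half line potential or the support of an ergodic family. Then
\[
\omega(\Sigma_{\rm ac})\le2\,(1-\Mdim X)\le2\,(1-\mdim X).
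\]
\end{Corollary}

To our knowledge, mean dimension has not been computed for reflectionless operators before. The closest model for Theorem \ref{T1} is Tsukamoto's formula for Brody curves \cite{Tsu}, where the number of parameters is likewise an energy density. The proofs here are different, but they use several known ideas. The operator of Section 3 is a smooth spectral projection for the expansion in squared eigenfunctions of Kaup \cite{Kau}, written with the formula of Helffer and Sj\"ostrand \cite{HelSjo}. Counting dimensions by traces is Landau's method \cite{Lan}. Section 5 is a Newton iteration of the kind used in KAM theory. Section 9 combines an entropy formula of Furstenberg--Ledrappier type \cite{Led} with Szeg\H o's argument for the prediction error and with the information theoretic view of mean dimension from \cite{LinTsu}.

\section{Schur functions and a diagonalizing frame}
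We write $z=k+i\eta$ and $\Omega=\C_\infty\setminus K$. If $q\in\D(U)$, then
\[
s(z;x)=\begin{cases}s_+(z;x)&\eta>0\\ \overline{s_-(\overline z;x)}&\eta<0\end{cases}
\]
has a holomorphic continuation to $\Omega$, with $|s|<1$ and $s(\infty;x)=0$; see \cite[Lemmas 1.1, 1.2, Theorem 3.2]{RemZ}. The Riccati equation
\begin{equation}
\label{Ric}
s'=-2izs+q-\overline qs^2
\end{equation}
then holds throughout $\Omega$. Insert the expansion $s=\sum_{n\ge1}s_nz^{-n}$. This gives $q=2is_1$ and expresses each $s_n'$ as a polynomial in the $s_j$ and $\overline{s_j}$. By Cauchy's estimates, every derivative of $q$ is bounded, uniformly on $\D(U)$.

Schur functions depend continuously on the potential. With the theorems of Montel and Vitali, it follows that $\D(U)$ is compact and that $s(\cdot;0)$ depends continuously on $q$, locally uniformly on $\Omega$. By compactness, on each compact subset of $\Omega$ we have $|s|\le r<1$ for all $x$ and all $q\in\D(U)$.

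Let $s^*(z)=\overline{s(\overline z)}$ and define
\[
M=c\begin{pmatrix}1&s\\ s^*&1\end{pmatrix},\qquad c=(1-ss^*)^{-1/2},\qquad \lambda=z+\frac{\overline qs-qs^*}{2i}.
\]
These functions are holomorphic on $\Omega$, apart from the pole of $\lambda$ at $\infty$. From \eqref{Ric} we get $(\log c)'=(qs^*+\overline qs)/2$ and then
\begin{equation}
\label{frame}
M^{-1}AM-M^{-1}M'=-i\lambda\sigma_3.
\end{equation}
Call a matrix function $F$ \textit{symmetric} if $F(\overline z)=\sigma_1\overline{F(z)}\sigma_1$. Both $A$ and $M$ are symmetric, and $\lambda(\overline z)=\overline{\lambda(z)}$.

\begin{Lemma}
\label{Ldec}
Uniformly for $q\in\D(U)$ and for $z$ in a compact subset of $\C\setminus K$,
\[
\Bigl|\exp\Bigl(i\operatorname{sgn}(\eta)\int_x^y\lambda\Bigr)\Bigr|\le Ce^{-|\eta|(y-x)},\qquad y\ge x.
\]
\end{Lemma}
\begin{proof}
By symmetry, we may take $\eta>0$. By \eqref{frame}, $\psi=Me_2\exp(i\int\lambda)$ solves \eqref{Dirac}. The quantity $|\psi_2|^2-|\psi_1|^2$ is comparable to $|\exp(i\int\lambda)|^2$. Its derivative is $-2\eta|\psi|^2\le-2\eta(|\psi_2|^2-|\psi_1|^2)$.
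\end{proof}

The function
\[
g=\frac{1+ss^*}{1-ss^*}
\]
will represent the density of states. On $\C^+$, $ig(z;0)$ is the trace of the Green matrix at $x=y=0$. It is a Herglotz function; call its measure $\rho_q$. Then $N_\mu=\int\rho_q\,d\mu(q)$. Note that $g\ge1$ on $U$ and $g=1+O(z^{-2})$ at $\infty$.

\section{A functional calculus for differences of potentials}
Fix $q\in\D(U)$, and let $G=M\sigma_3M^{-1}$. Then
\[
G'=[A,G],\qquad G^2=1,\qquad G=\sigma_3+\frac{iQ}{z}+O(z^{-2}).
\]
For trace free matrix functions, put
\[
\nabla_zW=W'-[A(z),W],\qquad W^\perp=W-\tfrac12\tr(WG)G=\tfrac14[[W,G],G].
\]
These two operations commute. If $z\notin\R$ and $F$ is bounded, then there is a unique bounded $W=W^\perp$ with $\nabla_zW=F^\perp$, and we denote it by $R(z)F$. Indeed, for $Y=M^{-1}WM$ and $f=M^{-1}FM$, the conditions say that $Y$ is off-diagonal and
\begin{equation}
\label{Y}
Y_{12}'+2i\lambda Y_{12}=f_{12},\qquad Y_{21}'-2i\lambda Y_{21}=f_{21}.
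\end{equation}
By Lemma \ref{Ldec}, the integral kernel of $R(z)$ is $O(e^{-2|\eta||x-y|})$.

A \textit{cutoff} is a real function $\chi\in C_0^\infty(\R)$ that equals $1$ near $K$. Extend it to $\tc\in C_0^\infty(\C)$ so that $\tc=1$ near $K$, $\tc(\overline z)=\overline{\tc(z)}$, and $|\db\tc|\lesssim|\eta|^3$. For example, multiply $\sum_{j\le3}\chi^{(j)}(k)(i\eta)^j/j!$ by an even bump function of $\eta$. We will use the Cauchy--Pompeiu formula $\frac1\pi\int\frac{\db\tc(\zeta)}{z-\zeta}\,d^2\zeta=\tc(z)$. Applied to $(1-\tc)h$, with $h$ holomorphic on $\Omega$ and $h(\infty)=0$, the same formula gives
\begin{equation}
\label{CP}
\frac1\pi\int\frac{\db\tc(\zeta)h(\zeta)}{z-\zeta}\,d^2\zeta=-(1-\tc(z))h(z),\qquad
\frac1\pi\int\db\tc\;h=-\lim_{z\to\infty}zh(z).
\end{equation}

For bounded off-diagonal $F$, define
\begin{equation}
\label{P}
P_\chi F=-\frac i\pi\int\db\tc(z)\,[\sigma_3,R(z)F]\,d^2z.
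\end{equation}
This is again off-diagonal. If $q=0$, then $P_\chi$ multiplies $F_{12}=e^{-2ikx}$ by $\chi(k)$.

For fixed $x,y$, the kernel of $R(z)$ is holomorphic in each half plane and extends continuously to $U$ from either side. By Stokes' theorem, $P_\chi$ does not depend on the choice of the extension $\tc$. The kernel $p_\chi$ of $P_\chi$ is continuous on $y\ge x$ and on $y\le x$. Since $|\db\tc|\lesssim|\eta|^3$ and $W'=[A,W]+F^\perp$, we have
\begin{equation}
\label{ker}
|p_\chi(x,y)|\le C(1+|x-y|)^{-4},\qquad\|(P_\chi F)'\|_\infty\le C\|F\|_\infty,
\end{equation}
uniformly in $q$. By symmetry, $P_\chi$ preserves the condition $F_{21}=\overline{F_{12}}$. So we can view it as a real linear operator on potentials, whose complexification is \eqref{P}.

The first property of $P_\chi$ is that it almost fixes differences of nearby reflectionless potentials.

\begin{Lemma}
\label{Ldiff}
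Let $q,\widetilde q\in\D(U)$ and $F=\widetilde Q-Q$. Let $\Delta(y)$ be the maximum of $|\widetilde G(z;y)-G(z;y)|$ over the support of $\db\tc$. Then
\[
|F(x)-P_\chi F(x)|\le C\int\frac{\Delta(y)|F(y)|}{(1+|x-y|)^4}\,dy.
\]
\end{Lemma}
\begin{proof}
Let $W=\frac14[\widetilde G,G]$. Then $W=W^\perp$, and $\nabla_z\widetilde G=[F,\widetilde G]$ shows that $\nabla_zW=\frac14[[F,\widetilde G],G]$. Hence
\[
W=R(z)F+\tfrac14R(z)[[F,\widetilde G-G],G].
\]
On the other hand, $W$ is holomorphic on $\Omega$, and $[\sigma_3,W]=-iF/z+O(z^{-2})$. So \eqref{CP} gives $-\frac i\pi\int\db\tc\,[\sigma_3,W]=F$. The contribution of the second term is estimated as in \eqref{ker}.
\end{proof}

\begin{Lemma}
\label{Lsq}
$P_\chi^2=P_{\chi^2}$.
\end{Lemma}
\begin{proof}
Let $W(\zeta)=R(\zeta)F$ and
\[
Z(z)=\frac1\pi\int\frac{\db\tc(\zeta)W(\zeta)}{z-\zeta}\,d^2\zeta.
\]
We have $\nabla_zW(\zeta)=F^\perp(\zeta)+i(z-\zeta)[\sigma_3,W(\zeta)]$. The function $F^\perp(\zeta)-F$ is holomorphic on $\Omega$ and vanishes at $\infty$. So \eqref{CP} yields
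\[
\nabla_zZ=F-(1-\tc)F^\perp-P_\chi F.
\]
Applying $\perp$, we find that $R(z)P_\chi F=\tc(z)W(z)-Z^\perp(z)$. Therefore
\begin{equation}
\label{sq}
P_\chi^2F=-\frac i\pi\int\db\tc\,[\sigma_3,\tc W-Z^\perp].
\end{equation}
We may replace $Z^\perp$ by $Z$ here. Indeed, $[\sigma_3,Z-Z^\perp]$ is a superposition of the functions
\[
z\mapsto\frac{\tr(W(\zeta)G(z))}{z-\zeta}\,[\sigma_3,G(z)].
\]
These are holomorphic on $\Omega$ because $\tr(W(\zeta)G(\zeta))=0$, and they are $O(z^{-2})$ at $\infty$. By \eqref{CP}, they do not contribute to \eqref{sq}.

Finally, Fubini's theorem and the Cauchy--Pompeiu formula give $-\int\db\tc\;Z=\int\tc\,\db\tc\;W$. So \eqref{sq} equals $-\frac i\pi\int\db(\tc^2)[\sigma_3,W]$.
\end{proof}

\begin{Lemma}
\label{Ltr}
We have
\begin{equation}
\label{trace}
\tr p_\chi(0,0+)=2\int\chi\,d\rho_q=\frac2\pi\int\bigl(\chi-(1-\chi)(g-1)\bigr)\,dk.
\end{equation}
In particular, $\rho_q(K)\le|K|/\pi$.

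If $q$ is real, $K=-K$, and $\chi$ is even, then $P_\chi$ commutes with the swap $\tau F=\sigma_1F\sigma_1$, and $\tr(p_\chi(0,0+)\tau)=0$.
\end{Lemma}
\begin{proof}
Use $(F_{12},F_{21})$ as coordinates. In \eqref{Y}, values $F(y)$ with $y>x$ enter only through $Y_{12}$ if $\eta>0$, and only through $Y_{21}$ if $\eta<0$. Multiplying out, we find that the kernel of $[\sigma_3,R(z)\,\cdot\,]$ at $y=x+$ equals
\begin{equation}
\label{rank1}
-2c^4\binom{1}{s^{*2}}\,(1,\,-s^2)\quad(\eta>0),\qquad
2c^4\binom{s^2}{1}\,(-s^{*2},\,1)\quad(\eta<0).
\end{equation}
Its trace is $-2\operatorname{sgn}(\eta)g$, so
\[
\tr p_\chi(0,0+)=\frac{2i}\pi\int\operatorname{sgn}(\eta)\,g\,\db\tc.
\]
In both half planes, $i\operatorname{sgn}(\eta)g$ is given by the Herglotz integral of $\rho_q$. This proves the first equality. For the second, note that $g\,\db\tc=\db u$ with $u=\tc-(1-\tc)(g-1)$. This function is smooth and $O(z^{-2})$, and Stokes' theorem gives $\int\operatorname{sgn}(\eta)\db u=-i\int_\R u$. Now use $g\ge1$ on $U$ and let $\chi$ decrease to the indicator function of $K$.

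For real $q$ we have $A(-z)=\tau A(z)$ and $M(-z)=\tau M(z)$. With an even extension $\tc$, it follows from \eqref{P} that $P_\chi\tau=\tau P_\chi$. The product of either matrix in \eqref{rank1} with $\tau$ has trace $2c^4(s^2-s^{*2})$. This is holomorphic on $\Omega$ and $O(z^{-2})$, so its integral against $\db\tc$ vanishes.
\end{proof}

The inequality $\rho_q(K)\le|K|/\pi$ is a pointwise form of an inequality of Deift and Simon \cite{DeiSim}.

\section{Proof of Theorem \ref{T2}}
The operators $P_\chi$ are not self-adjoint, so we need a variant of Landau's eigenvalue count.

\begin{Lemma}
\label{Lcount}
Given $C,\gamma>0$, there is $\theta\in(0,1)$ with the following property. Let $T$ be a Hilbert--Schmidt operator on a real Hilbert space, $\|T\|\le C$. Let $\mathcal V$ be the spectral subspace of $(1-T)^*(1-T)$ for $[0,\theta^2]$. Then
\[
(1-\gamma)\dim\mathcal V\le\tr T^2+4\|T^2-T\|_{\rm HS}^2.
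\]
\end{Lemma}
\begin{proof}
Let $m=\dim\mathcal V<\infty$, let $\Pi$ be the orthogonal projection onto $\mathcal V$, and put $T_1=T+(1-T)\Pi$. Then $T_1$ is the identity on $\mathcal V$, and $T_1-T$ has rank at most $m$ and norm at most $\theta$.

Every $\alpha\in\C$ satisfies $\Re\alpha^2\ge-2|\alpha^2-\alpha|^2$, because $\Re\alpha^2<0$ forces $|\alpha-1|^2\ge1/2$. Sum this over the eigenvalues $\alpha\ne1$ of $T_1$. Lidskii's theorem and Weyl's inequality give
\[
\tr T_1^2\ge m-2\|T_1^2-T_1\|_{\rm HS}^2.
\]
Replacing $T_1$ by $T$ changes the trace by $O(\theta m)$ and the Hilbert--Schmidt norm by $O(\theta\sqrt m)$.
\end{proof}

Let $D=2\max_\mu N_\mu(K)$. For an interval $I$ and $q\in X$, let $T=1_IP_\chi1_I$, acting on the real Hilbert space $L^2(I;\C)$.

\begin{Lemma}
\label{Ldim}
For every $\gamma>0$ there are a cutoff $\chi$ and $\theta>0$ such that $\dim\mathcal V\le(D+\gamma)|I|$ for all $q\in X$ and all sufficiently long $I$.
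\end{Lemma}
\begin{proof}
Let $K_1$ be a finite union of closed intervals with $K\subseteq\Int K_1$. For small $w$, take $0\le\chi\le1$ equal to $1$ on $K_1$, supported within distance $w$ of $K_1$, with $|\chi^{(j)}|\lesssim w^{-j}$.

By Lemma \ref{Lsq}, $P_\chi^2-P_\chi$ is given by \eqref{P} with $\chi^2-\chi$ in place of $\chi$. This function has an extension that is supported in squares of side $O(w)$ about the endpoints of $K_1$ and whose $\db$ derivative is $O(|\eta|^3w^{-4})$. So the kernel of $P_\chi^2-P_\chi$ is bounded by $Cw(1+w|x-y|)^{-4}$, with $C$ independent of $w$.

By \eqref{ker}, $1_IP_\chi1_{I^c}$ and $1_{I^c}P_\chi1_I$ have Hilbert--Schmidt norms $O(1)$, uniformly in $I$. The kernel of $P_\chi^2$ is continuous, so its diagonal values are $p_{\chi^2}(x,x+)$. We conclude that
\[
\|T^2-T\|_{\rm HS}^2\le C_0w|I|+O(1),\qquad
\tr T^2=2\int_I\int\chi^2\,d\rho_{q(\cdot+x)}\,dx+O(1),
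\]
where $C_0$ depends on $K_1$ but not on $w$.

The function $q\mapsto\int\chi^2\,d\rho_q$ is continuous by \eqref{trace}. Its averages over long intervals are therefore at most $\max_\mu\int\chi^2\,dN_\mu+o(1)$, uniformly on $X$. As $\chi$ decreases to the indicator function of $K$, these maxima decrease to $D/2$, because the set of invariant measures is compact. Now choose $K_1$ close to $K$, then $w$ small, and apply Lemma \ref{Lcount}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The second inequality is contained in Lemma \ref{Ltr}. For the first, fix $\gamma,\chi,\theta$ as in Lemma \ref{Ldim}. Let $\kappa>0$ be small and $\ell$ large. The constants $C,C_1$ below do not depend on $\kappa$ or $\ell$. We will find $C(\kappa)$, independent of $\ell$, such that
\begin{equation}
\label{step}
H_X(C_1\kappa\eps)\le H_X(\eps)+(D+\gamma)\log\frac7\kappa+\frac{\log C(\kappa)}\ell
\end{equation}
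for all $\eps\le\eps_0(\kappa,\ell)$. Choose $\ell\ge\log C(\kappa)$ and iterate. This gives
\[
\Mdim X\le\frac{(D+\gamma)\log(7/\kappa)+1}{\log(1/(C_1\kappa))},
\]
and the theorem follows by letting $\kappa\to0$ and then $\gamma\to0$.

To prove \eqref{step}, let $n$ be a multiple of $\ell$, and let $X_0\subseteq X$ have diameter at most $\eps$ in the supremum norm on $J=[-b,n+b]$. Here $b$ is large, depending on $\eps,\kappa,\ell$ but not on $n$. Fix $q\in X_0$ and form $P_\chi$ with this $q$. For $\widetilde q\in X_0$, put $f=(\widetilde q-q)/\eps$, so that $|f|\le1$ on $J$. Divide $[0,n]$ into intervals of length $\ell$. On such an interval $I$, write
\[
f-Tf=\beta+e,\qquad\beta=P_\chi(1_{J\setminus I}f),\qquad e=(f-P_\chi f)+P_\chi(1_{J^c}f).
\]

The map $q\mapsto G(\cdot;0)$ is uniformly continuous on $\D(U)$. So $\Delta$ is as small as we please on $[-b/2,n+b/2]$ if $\eps$ is small and $b$ is large. Moreover, $|f|\le C/\eps$ everywhere. By Lemma \ref{Ldiff} and \eqref{ker}, we can therefore arrange that $|e|\le\kappa/\sqrt\ell$ on $I$.

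By \eqref{ker}, $\beta$ has Lipschitz constant at most $C$, and $|\beta(x)|\le C(1+\dist(x,\partial I))^{-3}$ on $I$. So we can split $X_0$ into $C(\kappa)$ classes, within each of which $\beta$ varies by at most $\kappa$ in both $L^2(I)$ and $L^\infty(I)$. The number of classes does not depend on $\ell$.

Let $u=f_1-f_2$ for two members of one class. Then $\|u-Tu\|\le3\kappa$ in both norms. Hence $\|u-v\|_{L^2(I)}\le3\kappa/\theta$ for some $v\in\mathcal V$. Since $T$ is bounded from $L^2$ to $L^\infty$, it follows that $\|u-Tv\|_{L^\infty(I)}\le C\kappa$. So $u$ is within $C\kappa$ of the ball of radius $3$ in $(T\mathcal V,\|\cdot\|_\infty)$. That ball can be covered by $(7/\kappa)^{\dim\mathcal V}$ balls of radius $\kappa$.

Doing this on all $n/\ell$ intervals, we split $X_0$ into at most
\[
\bigl(C(\kappa)(7/\kappa)^{(D+\gamma)\ell}\bigr)^{n/\ell}
\]
sets of $d_n$-diameter at most $C_1\kappa\eps$. By shift invariance, $N(\eps,n+2b)$ such sets $X_0$ cover $X$. Letting $n\to\infty$, we obtain \eqref{step}.
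\end{proof}

\section{From band limited functions to reflectionless potentials}
Let $K'\subseteq\Int K$ be a finite union of disjoint closed intervals. Let $\mathcal B$ be the set of continuous $f$ with $|f|\le1$ whose Fourier transform is supported in $-2K'$; these are the superpositions of $e^{-2ikx}$, $k\in K'$. We give $\mathcal B$ the topology of locally uniform convergence.

\begin{Proposition}
\label{Pkam}
For all small $\eps>0$, there is a continuous map $\Phi:\mathcal B\to\D(U)$ that commutes with shifts and satisfies
\[
\|\Phi(f)-\eps f\|_\infty\le C\eps^2.
\]
If $K'=-K'$ and $f$ is real, then $\Phi(f)$ is real.
\end{Proposition}
\begin{proof}
Fix $0<r<1$ with $\dist(K',U)>2r$, and let
\[
\Omega_t=\C_\infty\setminus\{k+i\eta:\dist(k,K')\le t,\ |\eta|\le t\}.
\]
Put $t_j=r(2-2^{-j})$ and $\delta_j=(t_{j+1}-t_j)/3$. We will solve \eqref{frame} on $\Omega_{2r}$ by Newton's method.

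A \textit{frame} on $\Omega_t$ is a symmetric function $M(z;x)\in{\rm SL}(2,\C)$, holomorphic in $z\in\Omega_t$ and $C^1$ in $x$, with $M=1+M^{(1)}/z+\cdots$ at $\infty$. It defines a potential by $Q=i[\sigma_3,M^{(1)}]$; symmetry ensures that $Q$ has the form required in \eqref{Dirac}. With this $Q$, write
\begin{equation}
\label{approx}
M^{-1}AM-M^{-1}M'=-i\lambda\sigma_3+E,\qquad E\text{ off-diagonal}.
\end{equation}
By the choice of $Q$, both $\lambda-z$ and $E$ are holomorphic on $\Omega_t$ and vanish at $\infty$. Also, $\lambda(\overline z)=\overline{\lambda(z)}$.

\textit{The first frame.} Let $\varphi\in C_0^\infty$ equal $1$ near $K'$ and be supported within $r/2$ of $K'$. For $z\in\Omega_r$, apply to $f$ the Fourier multiplier that multiplies $e^{-2ikx}$ by $\varphi(k)/(2i(z-k))$. The result $u(z;x)$ satisfies
\[
u'+2izu=f,\qquad|u|\le\frac C{1+|z|},\qquad2izu\to f\quad(z\to\infty).
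\]
Let $M_0=\exp\bigl(\eps\bigl(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\bigr)\bigr)$. This is a frame on $\Omega_{t_0}$ with potential $\eps f$. The terms of first order in $\eps$ cancel in \eqref{approx}, so $\lambda_0-z$ and $E_0$ are $O(\eps^2)$.

\textit{The inductive step.} Let $M=M_j$ be a frame on $\Omega_{t_j}$ and put $\eps_j=\sup|E|$. Suppose that $|M-1|\le1/2$, $|q|\le1$, and
\begin{equation}
\label{dich}
|\Im(\lambda-z)|\le|\eta|/2\quad\text{on }\Omega_{t_j+\delta_j}.
\end{equation}
For non-real $z$ in this set, the equation $Y'+i\lambda[\sigma_3,Y]=E$ has a unique bounded off-diagonal solution, and $|Y|\le C\eps_j/|\eta|$. By \eqref{approx}, $W=MYM^{-1}$ satisfies
\[
W'-[A,W]=MEM^{-1}-M[E,Y]M^{-1}.
\]
Choose $\tc$ with $\tc(\overline z)=\overline{\tc(z)}$, equal to $1$ off $\Omega_{t_j+\delta_j}$, equal to $0$ on $\Omega_{t_j+2\delta_j}$, and with $|\db\tc|\le C^{j+1}|\eta|$. For $z\in\Omega_{t_{j+1}}$, define
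\[
Z(z)=-\frac1\pi\int\frac{\db\tc(\zeta)W(\zeta)}{z-\zeta}\,d^2\zeta.
\]
This function is holomorphic, symmetric and trace free, and $|Z|\le C^{j+1}\eps_j/(1+|z|)$. Use $A(\zeta)-A(z)=i(z-\zeta)\sigma_3$, and apply \eqref{CP} to $h=MEM^{-1}$ on $\Omega_{t_j}$. We obtain
\begin{equation}
\label{Z}
Z'-[A,Z]=MEM^{-1}+\delta Q+O(C^{j+1}\eps_j^2),\qquad\delta Q=i[\sigma_3,Z^{(1)}],
\end{equation}
where $Z^{(1)}=\lim_{z\to\infty}zZ$. In particular, $Z'=O(C^{j+1}\eps_j)$. As usual, $C$ may increase from line to line but does not depend on $j$.

Let $M_{j+1}=e^ZM$. Its potential is $Q+\delta Q$. By \eqref{Z},
\begin{align*}
e^{-Z}(A+\delta Q)e^Z-e^{-Z}(e^Z)'&=A+\delta Q+[A,Z]-Z'+O(C^{j+1}\eps_j^2)\\
&=A-MEM^{-1}+O(C^{j+1}\eps_j^2).
\end{align*}
Here the growth of $A$ in $z$ is compensated by the decay of $Z$. Conjugating by $M$ and comparing with \eqref{approx}, we find that
\[
|\lambda_{j+1}-\lambda_j|+|E_{j+1}|\le C^{j+1}\eps_j^2\quad\text{on }\Omega_{t_{j+1}}.
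\]

\textit{Convergence.} We have $\eps_0\le C\eps^2$ and $\eps_{j+1}\le C^{j+1}\eps_j^2$. For small $\eps$, it follows that $\sum C^{j+1}\eps_j=O(\eps^2)$, so the bounds on $M_j$ and $q_j$ persist. So does \eqref{dich}. Indeed, $\lambda_j-\lambda_{j-1}$ is holomorphic on $\Omega_{t_j}$ and real on the real axis. By Cauchy's estimate, its imaginary part on $\Omega_{t_j+\delta_j}$ is at most $C|\eta|\delta_j^{-1}\sup|\lambda_j-\lambda_{j-1}|$. The same holds for $\lambda_0-z$, and these bounds sum to $O(\eps^2)|\eta|$.

In the limit we obtain a frame $M$ on $\Omega_{2r}$ that satisfies \eqref{dich} and has $E=0$. Its potential is $q=\eps f+O(\eps^2)$. For $z\in\Omega_{2r}\cap\C^+$, the solutions $Me_2e^{i\int\lambda}$ and $Me_1e^{-i\int\lambda}$ decay exponentially at $+\infty$ and $-\infty$, respectively. So $s_+=M_{12}/M_{22}$ and $s_-=M_{21}/M_{11}$. Since $U\subseteq\Omega_{2r}$ and $M$ is symmetric, $s_+=\overline{s_-}$ on $U$. Thus $\Phi(f):=q\in\D(U)$.

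Every step commutes with shifts. By dominated convergence, every step is also continuous with respect to bounded pointwise convergence, and the iteration converges uniformly in $f$. Hence $\Phi$ is continuous.

If $K'=-K'$ and $f$ is real, take $\varphi$ and all $\tc$ even. Then $M_0(-z)=\sigma_1M_0(z)\sigma_1$, and each step preserves this relation. It implies that $Q=\sigma_1Q\sigma_1$, so $q$ is real.
\end{proof}

\section{Proof of Theorem \ref{T1}}
By \eqref{LW} and Theorem \ref{T2}, only the first inequality remains to be proved. We embed large cubes, as is usual for band limited signals; compare \cite{GutTsu}.

Let $K_1',\dots,K_p'$ be the components of $K'$, and pick $h_j>\pi/|K_j'|$. There is a Schwartz function $\phi_j$ with Fourier transform supported in $-2K_j'$ and $\phi_j(mh_j)=\delta_{m0}$ for $m\in\mathbb Z$: take a modulated sinc function times a function with very narrow spectrum. Let $\pi_j$ be a Schwartz function whose Fourier multiplier is $1$ on $-2K_j'$ and $0$ on the other bands. Put
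\[
f_c(x)=a\sum_j\sum_{0\le mh_j\le n}c_{jm}\phi_j(x-mh_j),\qquad|\Re c_{jm}|,|\Im c_{jm}|\le1.
\]
We can choose $a>0$, independently of $n$, so that $|f_c|\le1/2$. The parameter $c$ ranges over a cube of dimension at least $2n\sum1/h_j$. The potentials $q_c=\Phi(f_c)$ satisfy
\begin{equation}
\label{read}
(\pi_j*q_c)(mh_j)=\eps a\,c_{jm}+O(\eps^2),
\end{equation}
uniformly in $n$. Fix $\eps$ so small that the error is less than $\eps a/2$.

If $c$ and $\widetilde c$ lie on opposite faces of the cube, then one of the numbers \eqref{read} differs by at least $\eps a$ between them. The $\pi_j$ decay and the potentials are uniformly bounded. So there are $\delta,b>0$, independent of $n$, with $\max_{[-b,n+b]}|q_c-q_{\widetilde c}|>\delta$.

An open cover of $\D(U)$ by sets of diameter at most $\delta$ on $[-b,n+b]$ therefore pulls back to an open cover of the cube in which no set meets two opposite faces. By Lebesgue's covering lemma, its order is at least the dimension of the cube. Hence $\mdim\D(U)\ge2\sum1/h_j$. Now let $h_j\to\pi/|K_j'|$, and let $K'$ exhaust $\Int K$. \qed

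\begin{proof}[Proof of Corollary \ref{C1}(a)]
Remling's theorem \cite[Chapter 7]{Rembook} says that $X\subseteq\D(U)$, and this gives the upper bound.

For sharpness, take a sequence $c^{(1)},c^{(2)},\dots$ that is dense in each of the above cubes. Put $f=\sum_lf_{c^{(l)}}(\cdot-x_l)$, with $x_l\to\infty$ so fast that $f\in\mathcal B$ and every $f_c$ is a limit point of the shifts of $f$. The potential $q=\Phi(f)$ has $|s_+|<1$ on $U$, so its half line operator has $\Sigma_{\rm ac}\supseteq U$. Its limit set contains every $q_c$. By the argument just given, this set has mean dimension at least $2\sum1/h_j$.
\end{proof}

\section{Proof of Theorem \ref{T3}}
Let $K=\{k:k^2\in K_0\}$, so that $|K|=\int_{K_0}E^{-1/2}\,dE$ and $|\partial K|=0$. Let $X$ be the set of real potentials in $\D(U)$. We first check that the Miura map $q\mapsto V=q'+q^2$ takes $X$ onto $\mathcal S(K_0)$.

For bounded real Lipschitz $q$, the operator $-d^2/dx^2+V=(d/dx-q)^*(d/dx-q)$ is non-negative. If $\psi$ solves \eqref{Dirac}, then $y=\psi_1+\psi_2$ solves $-y''+Vy=z^2y$. For $\psi=\psi_\pm$, we have
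\[
\frac{y'}y=q\pm iz\,\frac{1-s_\pm}{1+s_\pm}.
\]
So $V$ is reflectionless at $k^2>0$ exactly when $q$ is reflectionless at $\pm k$. Conversely, if $V\in\mathcal S(K_0)$, then $-u''+Vu=0$ has a positive solution. The function $q=u'/u$ is a global solution of $q'=V-q^2$, hence bounded and Lipschitz. It follows that $q\in X$.

For the upper bound, repeat Section 4 for $X$, with even cutoffs and with $T$ restricted to real functions. This is the subspace $\tau F=F$. By the last part of Lemma \ref{Ltr}, the trace of $T^2$ on it is half of the full trace, up to $O(1)$. The Hilbert--Schmidt norm of $T^2-T$ can only decrease. So $\Mdim X\le|K|/\pi$. All derivatives are uniformly bounded on $X$, so interpolation gives $d_n(V,\widetilde V)\le C_md_n(q,\widetilde q)^{1-1/m}$ for every $m$ and $n\ge1$. Hence $\Mdim\mathcal S(K_0)\le|K|/\pi$.

For the lower bound, repeat Section 6 with intervals $K_j'\subseteq(0,\infty)\cap\Int K$ and their reflections. Add to $f_c$ its complex conjugate, so that $q_c$ is real. Take the multiplier of $\pi_j$ to vanish near $0$ as well. Then $\pi_j=\widetilde\pi_j'$ for a Schwartz function $\widetilde\pi_j$, and
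\[
\widetilde\pi_j*V_c=\pi_j*q_c+O(\eps^2).
\]
So the parameters can be read off from $V_c$ as in \eqref{read}. The positive bands have total length arbitrarily close to $|K|/2$, and we obtain $\mdim\mathcal S(K_0)\ge|K|/\pi$. \qed

\section{Proof of Theorem \ref{T4}}
Let $K\subseteq[0,1]$ be the Smith--Volterra--Cantor set. At stage $j=0,1,\dots$, one removes an open interval of length $4^{-j-1}$ from the middle of each of the $2^j$ remaining intervals. These intervals have length between $2^{-j-1}$ and $2^{-j}$, and $|K|=1/2$.

The space $\D(U)$ is infinite dimensional. Indeed, if $0\le\varphi\le1/(2\pi)$, then $i+\int_K\varphi(t)\,dt/(t-z)$ maps $\Omega$ to $\C^+$, and by \cite[Theorem 3.2]{RemZ} it comes from a potential in $\D(U)$.

Let $k\in K$. The interval of stage $j$ that contains $k$ has two children. Consider the gap removed from the child that does not contain $k$. It has length $4^{-j-2}$ and lies in the annulus $2^{-j-4}<|z-k|\le2^{-j}$. By Wiener's criterion \cite[Theorem 5.4.1]{Ran}, $U$ is non-thin at $k$. This means that $u(k)=\limsup_{U\ni t\to k}u(t)$ for every subharmonic function $u$.

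Now let $\mu$ be an ergodic measure on $\D(U)$. Its Lyapunov exponent $L\ge0$ is subharmonic on $\C$ \cite{CraSim}. By \eqref{frame}, the transfer matrix is $M(x)\exp(-i\sigma_3\int_0^x\lambda)M(0)^{-1}$. Hence $L=0$ on $U$, and $L=\int\Im\lambda\,d\mu$ on $\C^+$. Since $U$ is non-thin everywhere, $L=0$ on all of $\R$.

By upper semicontinuity, the bounded harmonic function $L-\eta$ on $\C^+$ has boundary values $0$, so $L=\eta$. But $\lambda=z-|q|^2/(2z)+O(z^{-2})$, and thus
\[
L(i\eta)=\eta+\frac1{2\eta}\int|q(0)|^2\,d\mu+O(\eta^{-2}).
\]
So $\mu$ is the point mass at $q=0$. By the variational principle the topological entropy vanishes, and with it $H_{\D(U)}$. \qed

\section{Proof of Theorem \ref{T5}}
The plan is to add a small noise to a reflectionless potential. This creates only a small Lyapunov exponent on $\Sigma$, which in turn makes the noisy potential easy to predict.

It suffices to prove the theorem with the equilibrium measure of a slightly larger interval. So we may assume that $|V_n|\le B-2-\eps$ for the small $\eps>0$ considered below. Let $V$ be distributed according to an ergodic measure $\mu$ on $\mathcal R(\Sigma)$. Let
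\[
Y_n=V_n+\eps\xi_n,
\]
where the $\xi_n$ are uniformly distributed on $[-1,1]$, independent of each other and of $V$. Let $L$ be the Lyapunov exponent of the ergodic potential $Y$; it is bounded on $[-B,B]$. All estimates below are uniform in $\mu$.

\begin{Lemma}
\label{Lnoise}
We have $\int_\Sigma L\,dE\le2\pi\eps$. Moreover, $L\le C\eps^2$ almost everywhere on any given compact subset of $\Int\Sigma$.
\end{Lemma}
\begin{proof}
For almost every $E\in\Sigma$ and almost every $V$, the boundary values of the two Weyl solutions of $V$ are multiples of $u$ and $\overline u$ for a complex solution $u$. Normalize $u$ so that the Wronskian $W$ of $u,\overline u$ has $|W|=1$. Then $w_n=|u_n|^2$ is the imaginary part of the diagonal Green function at $n$. So $w_n$ is stationary, and $\int_\Sigma w_0\,dE\le\pi$.

Write a real solution for the potential $Y$ as $(y_n,y_{n-1})=2\Re\bigl(a_n(u_n,u_{n-1})\bigr)$. Variation of constants gives
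\[
a_{n+1}=a_n\pm\eps\xi_ny_n\overline{u_n}/W,\qquad|y_n\overline{u_n}|\le2w_n|a_n|.
\]
By the ergodic theorem, $L\le\E\log(1+2\eps w_0)\le2\eps\,\E w_0$. This proves the first claim.

On $\Int\Sigma$, the diagonal Green function has argument $\pi/2$. Its exponential Herglotz representation then shows that $w_n\le C$ on compact subsets. Since $\xi_n$ has mean zero and is independent of $a_n$, $y_n$ and $V$, we get $\E|a_{n+1}|^2\le(1+4C^2\eps^2)\E|a_n|^2$. This proves the second claim.
\end{proof}

Let $\mathcal P$ be the $\sigma$-algebra generated by the $Y_n$ with $n<0$, and let $\iota=Y_0-\E(Y_0\mid\mathcal P)$ be the prediction error. We write $h$ for differential entropy and $I$ for mutual information \cite{CovTho}. The next inequality is a nonlinear relative of the Szeg\H o--Kolmogorov formula, with $L$ in the role of the spectral density.

\begin{Lemma}
\label{Lszego}
$\displaystyle\E\log|\iota|\le\log(2B)+\frac12\int\log L\,d\omega$.
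\end{Lemma}
\begin{proof}
Let $m_n(z)$ be the $m$ function of $Y$ on $[n,\infty)$, so that $1/m_n=Y_n-z-m_{n+1}$. The process $Y$ is not deterministic. By Kotani's theorem \cite{Sim}, $L(E)>0$ for almost every $E$. So for almost every $E$, the boundary values $x_n=1/m_n(E+i0)$ are almost surely real, and
\[
x_0=Y_0-E-1/x_1,\qquad\E\log|x_0|=L(E).
\]
Given all variables except $\xi_0$, the variable $x_0$ is uniform on an interval of length $2\eps$. It follows that $h(x_0\mid\mathcal P)>-\infty$ and $\E\log^+(1/|x_0|)<\infty$. The recursion then gives $\E\log(1+|x_0|)<\infty$, so $h(x_0\mid\mathcal P)$ is finite. By a change of variables and stationarity,
\[
h(x_0\mid\mathcal P,Y_0)=h(x_1\mid\mathcal P,Y_0)-2\E\log|x_1|=h(x_0\mid\mathcal P)-2L(E).
\]
Thus
\begin{equation}
\label{info}
I(x_0;Y_0\mid\mathcal P)=2L(E).
\end{equation}

Put $z=\frac B2(\zeta+\zeta^{-1})$, $|\zeta|<1$, and $\Psi(\zeta)=-m_0(z)\sqrt{z^2-B^2}$. The spectral measure of $m_0$ is supported by $[-B,B]$, and for $t=B\cos\alpha$,
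\[
\frac{\sqrt{z^2-B^2}}{z-t}=\frac12\sum_\pm\frac{e^{\pm i\alpha}+\zeta}{e^{\pm i\alpha}-\zeta}.
\]
So $\Re\Psi>0$. The function $\phi=(\Psi-1)/(\Psi+1)$ is therefore bounded by $1$, and $\phi(\zeta)=Y_0\zeta/B+O(\zeta^2)$. Let
\[
f=\E(\phi\mid\mathcal P,Y_0)-\E(\phi\mid\mathcal P).
\]
This is a bounded holomorphic function with $f(0)=0$ and $f'(0)=\iota/B$.

The boundary value $\phi(e^{i\alpha})$ is a function of $x_0$ at the energy $E=B\cos\alpha$, bounded by $1$. So Pinsker's inequality and \eqref{info} give $\E|f(e^{i\alpha})|^2\le4L(B\cos\alpha)$ for almost every $\alpha$. By subharmonicity,
\[
\log|f'(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\alpha})|\,d\alpha.
\]
Take expectations and use the concavity of the logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $\gamma>0$. By Lemma \ref{Lnoise}, $L\le\eps^{1-\gamma}$ on $\Sigma$ outside a set of measure $2\pi\eps^\gamma$, and $L\le C\eps^2$ on compact subsets of $\Int\Sigma$. Since $\gamma$ is arbitrary, Lemma \ref{Lszego} gives
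\[
\E\log|\iota|\le-(d-o(1))\log\frac1\eps,\qquad d=\tfrac12\omega(\Sigma)+\tfrac12\omega(\Int\Sigma).
\]

Given all variables except $\xi_0$, the error $\iota$ is uniform on an interval of length $2\eps$. Hence $\E\log\max(|\iota|,\eps)\le\E\log|\iota|+1$. Compare the conditional law of $\iota$ with the probability density proportional to $1/\max(|t|,\eps)$ on $[-2B,2B]$. Positivity of relative entropy yields
\[
h(Y_0\mid\mathcal P)\le\E\log\max(|\iota|,\eps)+\log\Bigl(2+2\log\frac{2B}\eps\Bigr)\le-(d-o(1))\log\frac1\eps.
\]

The mutual information rate between $V$ and $Y$ equals $h(Y_0\mid\mathcal P)-\log(2\eps)$. Let $\mathcal Q$ be a partition of $\mathcal R(\Sigma)$ according to the value of $V_0$, by a grid of mesh $\eps/2$. Then $Y_0$ determines the cell of $V$ up to six possibilities. So the Kolmogorov--Sinai entropy of this partition satisfies
\begin{equation}
\label{KS}
h_\mu(\mathcal Q)\le h(Y_0\mid\mathcal P)-\log(2\eps)+\log6\le(1-d+o(1))\log\frac1\eps.
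\end{equation}
By the ergodic decomposition, the final bound holds for all invariant $\mu$.

Misiurewicz's proof of the variational principle \cite[proof of Theorem 8.6]{Wal} produces, from maximal $\eps$-separated sets, an invariant measure $\mu$ with the following property: $h_\mu(\mathcal Q)\ge H_{\mathcal R(\Sigma)}(2\eps)$ for every such partition whose boundaries are $\mu$-null. A suitable translate of the grid has null boundaries, so \eqref{KS} proves the theorem.
\end{proof}

Finally, Corollary \ref{C1}(b) follows because $X\subseteq\mathcal R(\Sigma_{\rm ac})$. For limit sets this is Remling's theorem \cite{RemAnn}. For ergodic families it follows from Kotani's theory \cite{Sim} and the fact that $\mathcal R(\Sigma_{\rm ac})$ is closed.

\end{document}
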